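\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\E}{\mathbf{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\LP}{\mathrm{LP}}

\title{Multi-Armed Bandit Problems with Randomly Delayed Feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the Bayesian multi-armed bandit problem with horizon $T$, in which the outcome of a play is reported after a delay. Guha, Munagala and P\'al gave a constant factor approximation for fixed delays of length $o(T/\log T)$.

We give a polynomial time $O(1)$ approximation when each arm has an arbitrary delay \emph{distribution}. Delays may be comparable to the horizon, and reports may overtake one another or never arrive. We also show that this problem is NP-hard to approximate within some constant larger than $1$, so a constant factor is the right form of guarantee. If delays may depend on outcomes, as they do for advertising conversions, we obtain an $O(1)$ approximation in quasi-polynomial time for outcome alphabets of bounded size.
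\end{abstract}

\section{Introduction}
A bandit policy spends plays to learn which arms deserve further plays. When outcomes are reported late, it must also decide when to make each play, so that the report arrives while it can still be used. The study of delayed observations goes back to Anderson~\cite{Anderson}, and Eick~\cite{Eick} showed that delays change the structure of optimal bandit policies.

The first approximation guarantee is due to Guha, Munagala and P\'al~\cite{GMP}. They give an $O(1)$ approximation when arm $i$ has a fixed delay $\delta_i=o(T/\log T)$, and mention an extension to $O(T/\log\log T)$ whose proof they omit. Guha and Munagala~\cite{GM} obtain ratio $3$ for delays up to $\sqrt T/50$ and $O(1)$ up to $T/(48\log T)$, and list large delays as an open question. Recently Guha~\cite{Guha} obtained a ratio tending to $2$ when the largest delay satisfies $\delta\log\delta=o(T)$. In all of these results the delays are short and known in advance. This paper removes both assumptions.

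\subsection{Problem Statement and Motivating Examples}
There are $n$ independent arms and $T$ steps, and at most one arm is played per step. Arm $i$ has a hidden parameter $\theta_i$ with a known prior. Given $\theta_i$, its outcomes $X_1,X_2,\ldots\ge0$ are i.i.d. If it is played $N$ times, it earns $\min\{B_i,X_1+\cdots+X_N\}$, where $B_i\in(0,\infty]$ is its budget.

Each play has a delay $\Delta\in\{1,2,\ldots\}\cup\{\infty\}$. A play made at step $t$ is reported just before the decision at step $t+\Delta$. The report identifies the play and its outcome, and reports are the only feedback. Unless stated otherwise, delays are independent of each other and of everything else, and those of arm $i$ have a known distribution function $F_i(u)=\Pr[\Delta\le u]$. We write $\OPT$ for the largest expected reward of a policy. The problem of~\cite{GMP} is the case where every $F_i$ is a point mass.

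\medskip\noindent{\bf 1. Clinical trials.} Patients respond at random times, and some are lost to follow-up. The first responses from a large cohort can arrive long before a typical response does.

\medskip\noindent{\bf 2. Conversions.} A purchase is reported at a random time after an advertisement is shown, and the absence of a purchase is never reported~\cite{VCP}. Here the delay depends on the outcome.

\subsection{Our Results and Techniques}
\begin{theorem}\label{main}
For arbitrary delay distributions, priors and budgets, we can compute a randomized policy with expected reward at least $\OPT/C$, where $C$ is an absolute constant. Computing the policy and running it take time polynomial in $T$ and the input size.
\end{theorem}

\begin{theorem}\label{hard}
For some $\epsilon>0$ it is NP-hard to approximate $\OPT$ within a factor $1+\epsilon$. This holds even if the outcome alphabets have bounded size and each delay distribution has at most four finite values. No polynomial time algorithm computes and runs a $(1+\epsilon)$-approximate policy unless $\mathrm{NP}\subseteq\mathrm{BPP}$.
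\end{theorem}

\begin{theorem}\label{dep}
Suppose each arm has at most $A$ possible outcomes, and the delay of a play of arm $i$ with outcome $x$ has a known distribution $F_{ix}$. Then an $O(1)$-approximate policy can be computed in time $T^{O(A\log T)}$ times a polynomial in the input size. The ratio does not depend on $A$.
\end{theorem}

The proofs have three parts.
\begin{itemize}
\item Section~\ref{sched} proves a \emph{Scheduling Theorem}. It combines single-arm policies that share each step only in expectation into one feasible policy. It does not look at the delays, and Theorem~\ref{dep} follows quickly from it.
\item Section~\ref{random} deals with the main obstacle created by random delays, which is that even a single arm is hard to plan for. Suppose plays are grouped into $O(\log T)$ batches of doubling size. Reports from all batches can be outstanding together, so a policy must remember when each batch started and what remains of it. This gives $T^{\Theta(\log T)}$ states. Batches of Poisson size remove the need to track what remains. We then show that, at a constant loss, all the starting times together can be encoded in $O(\log T)$ bits.
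\item Section~\ref{lower} proves Theorem~\ref{hard}. Random delays can make an arm profitable only if it occupies three prescribed windows of time, which encodes three-dimensional matching.
\end{itemize}

Our constant $C$ is large, and we do not determine the best ratio. For short fixed delays the ratio of~\cite{Guha} is much better. The hardness proof uses both budgets and random delays. We leave open whether fixed delays admit an approximation scheme, and whether Theorem~\ref{dep} holds in polynomial time.

\subsection{Other Related Work}
Hardwick, Oehmke and Stout~\cite{HOS} solve two-armed problems with exponential response times by dynamic programming. Caro and Yoo~\cite{CY} study indexability under random delays in which responses do not cross. Regret under random delays is studied in~\cite{JGS,VCP,WW}, among others. Additive regret bounds do not give a multiplicative guarantee when arms are numerous or rewards are rare.

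Several of our tools come from earlier work. From~\cite{GMP,GM} we take the relaxation over single-arm policies, the accounting of reward conditioned on $\theta_i$, doubling, and the idea of playing early and storing outcomes for a simulated policy (see also~\cite{JGS}). Time-indexed relaxations for bandits appear in~\cite{GKMR,Ma}. Lemma~\ref{late} is a delay sequence argument in the style used for packet routing~\cite{Ranade}. The use of approximate separation in Step 3 follows~\cite{CV}.

\section{Preliminaries}
We drop the index $i$ when the arm is clear. We assume $n\geq 1$ and set $F(u)=0$ for $u\le0$.

\medskip\noindent{\bf Input.} As in~\cite{GMP}, arm $i$ is given by its DAG $\cS_i$ of posterior states, up to depth $T$. Edges are labeled by outcomes and their probabilities. A state determines the posterior, the number of outcomes observed and, if $B_i<\infty$, their sum. The input also lists $B_i$ and $F_i(1),\ldots,F_i(T)$. All numbers are rational.

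\medskip\noindent{\bf Budgets.} Let $g(m)=\E[\min\{B,X_1+\cdots+X_m\}\mid\theta]$. This function depends on $\theta$. It is nondecreasing and subadditive, so $g(km)\le kg(m)$ for integers $k$. If a state $u$ has depth at most $T-m$, then $\E[g(m)\mid u]$ is computed by following $m$ transitions from $u$. If an arm is played $N$ times, we call $g(N)$ its \emph{nominal reward}.

\begin{lemma}\label{nominal}
Under any policy, the reward $R$ of an arm satisfies $\E g(N)/3\le\E R\le6\,\E g(N)$.
\end{lemma}
\begin{proof}
Condition on $\theta$. The event $N\ge k$ is independent of $X_k$, so Wald's identity applies. If $B=\infty$ it gives $\E R=\E g(N)$.

Otherwise cap each outcome at $B$, which changes neither $R$ nor $g$. Let $\mu$ be the capped mean, which we may assume is positive. Put $S_k=X_1+\cdots+X_k$, $h(k)=\min\{B,\mu k\}$ and $b=B/\mu$, and let $\tau$ be the first $k$ with $S_k\ge B$. Then
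\[
R\le S_{N\wedge\lfloor b\rfloor}+B\one[N>b],\qquad
h(N)\le\mu(N\wedge\tau)+B\one[\tau\le N],\qquad S_{N\wedge\tau}\le2R .
\]
Hence $\E h(N)/3\le\E R\le2\,\E h(N)$. For constant $N$ this gives $g\ge h/3$, and Jensen's inequality gives $g\le h$. The lemma follows.
\end{proof}

It therefore suffices to approximate the total nominal reward.

\medskip\noindent{\bf Single-arm Policies.} A policy induces a policy for arm $i$ alone, which simulates the other arms with private coins. If the induced policy plays at step $t$ with probability $y_{it}$, then $\sum_iy_{it}\le1$.

Let {\sc Once} be the policy that makes one play of each of the $\min\{n,T\}$ arms with the largest values of $\E g_i(1)$. Consider single-arm policies that make at most $T$ plays in total in expectation, and let $\pi_i$ be the probability that policy $i$ plays at all. This event is independent of $\theta_i$, and $\sum_i\pi_i\le T$. Therefore
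\begin{equation}\label{once}
\text{the expected nominal reward of {\sc Once} is at least }\textstyle\sum_i\pi_i\,\E g_i(1).
\end{equation}
In particular {\sc Once} is an $O(T)$ approximation, so we assume $T\ge8$.

\section{The Scheduling Theorem}\label{sched}
Nothing in this section or the previous one requires the delay of a play to be independent of its outcome.

\begin{definition}
A \emph{request policy} is a single-arm policy that may request any finite number of plays in each step. A request made at step $t$ is reported at step $t+\Delta$. The \emph{yield} $M$ is the largest $m$ such that the $m$-th request is made by step $T+1-m$, or $0$ if there is no request.
\end{definition}

\begin{theorem}[The Scheduling Theorem]\label{scheduling}
Suppose we have one request policy per arm, and the expected total number of requests in each step is at most $1$. Then there is a feasible policy with expected nominal reward $\Omega(\sum_i\E g_i(M_i))$. It runs the request policies with polynomial overhead.
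\end{theorem}

Keep each arm independently with probability $1/288$, and stop each request policy after $T$ requests. For every kept arm $i$ and every $r\ge0$, choose an integer $k_r$ uniformly from $[2^r,2^{r+1})$. If the policy makes its $k_r$-th request at step $a$ of its own clock, it creates the \emph{job} $X=(i,r)$. This job has \emph{level} $r$ and \emph{planned time} $a(X)=a$. It consists of the next $3\cdot2^r$ plays of the arm.

The $k$-th request is answered by the $k$-th play of the arm. Request $1$ creates job $0$. A request with $2^{r+1}\le k<2^{r+2}$ comes after request $k_r$, and jobs $0,\ldots,r$ contain at least $2^{r+2}-1$ plays. So each request is answered by a job created no later than the request.

Let $C(X)$ be the step after the last play of $X$, and let $\ell(X)=C(X)-a(X)$ be its \emph{lateness}. Write $X^-$ for the previous job of the same arm, with $\ell(X^-)=0$ if there is none. The policy {\sc Combine} works as follows.
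\begin{enumerate}
\item Initially each request policy runs in real time. It is paused when it creates a job $X$. When $X$ is complete it resumes, with its clock $\ell(X)$ steps behind real time. Thus a job $X$ is \emph{released} at step $a(X)+\ell(X^-)$.
\item At each step, make one play of a released, unfinished job of smallest level, if there is one.
\end{enumerate}
Lateness increases along the jobs of an arm. So if a policy is running $\ell$ steps behind, a request that it made at its step $s$ was played before real step $s+\ell$. We can therefore hand it each report exactly when its own clock reads $s+\Delta$.

Consequently each request policy behaves as it would alone. The jobs and planned times of arm $i$ depend only on the randomness $\omega_i$ of that arm: its parameter, outcomes, delays and coins. The $\omega_i$ are independent. By the choice of the $k_r$,
\begin{equation}\label{rate}
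\text{the expected total size of the jobs planned at any one step is at most }3/288=1/96 .
\end{equation}
For the analysis, let {\sc Combine} continue past step $T$ until all jobs are complete.

\begin{lemma}\label{late}
There is an absolute integer $K\ge2$ such that, for every $\omega_i$ for which the job $X_0=(i,r)$ exists, $\Pr[\ell(X_0)>K2^r\mid\omega_i]\le1/2$.
\end{lemma}
\begin{proof}
We trace a large lateness back to an overloaded interval, and then count the possible traces. Let $W_j(I)$ be the total size of the jobs of level at most $j$ planned in an interval $I$.

Consider a job $X$ of level $j$. Let $b$ be the smallest step such that every step in $[b,C(X))$ serves a job of level at most $j$. By minimality, all jobs served in this period are released at step $b$ or later. Let $Y$ be one of them with the earliest planned time, and put $I=[a(Y),C(X))$. All these jobs, including $X$, are planned in $I$. Hence
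\[
\ell(X)\le|I|=(b-a(Y))+(C(X)-b)\le\ell(Y^-)+W_j(I).
\]
If $W_j(I)>|I|/4$, stop. Otherwise $\ell(Y^-)\ge3|I|/4$. Then $Y^-$ exists and has level less than $j$, and we repeat the argument with $Y^-$.

Suppose $\ell(X_0)>K2^r$. Starting from $X_0$, we obtain jobs $X_0,\ldots,X_d$ of decreasing levels and intervals $I_0,\ldots,I_d$ with $|I_{e+1}|\ge3|I_e|/4$. Let $s$ be the level of $X_d$, so that $d\le r-s$. Then
\[
|I_d|/2^s>(3/4)^dK2^{r-s}\ge K(3/2)^{r-s}.
\]
Let $q=\lceil\log_2(|I_d|/2^s)\rceil$. It follows that $2^q>K$, that $d\le r-s\le2q$, and that $|I_e|\le(4/3)^d|I_d|\le4^q2^s$ for all $e$. So the following hold.
\begin{itemize}
\item[(i)] For $e<d$, the job $X_{e+1}$ has level in $[s,r)$, and the next job of its arm is planned within $4^q2^s$ steps of $a(X_e)$.
\item[(ii)] The jobs of level at most $s$ planned within $2^{q+s}$ steps of $a(X_d)$ have total size more than $2^{q+s}/8$.
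\end{itemize}
These conditions involve only planned times, which are independent across arms.

Fix $q,s,d$, and condition on the arms of $X_0,\ldots,X_e$. These arms offer at most $2q(2q+1)$ choices for $X_{e+1}$. By~\eqref{rate}, the other arms offer at most $4^q$ choices satisfying (i) in expectation. So the expected number of sequences satisfying (i) is at most $(3\cdot4^q)^{2q}$.

Now condition on the at most $2q+1$ arms of one such sequence. Divide the total in (ii) by $6\cdot2^s$, so that each arm contributes a number in $[0,1]$. By~\eqref{rate}, the remaining arms contribute an independent sum $Z$ with mean at most $2^q/192$. Thus $\E e^Z\le\exp(2^q/96)$. Condition (ii) requires $Z>2^q/48-(2q+1)$, so its probability is at most $\exp(2q+1-2^q/96)$.

Summing over $s$, $d$ and $q$ bounds the probability in the lemma by
\[
\sum_{q:\,2^q>K}(2q+1)^2\,(3\cdot4^q)^{2q}\exp(2q+1-2^q/96).
\]
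The series converges, so this is at most $1/2$ for large $K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{scheduling}]
Suppose arm $i$ is kept and $M_i\ge K$. Choose $r$ with $K2^r\le M_i<K2^{r+1}$. Since $k_r\le M_i$, the job $(i,r)$ is planned by step $T+1-M_i$. By Lemma~\ref{late}, with conditional probability at least $1/2$ all its plays are made by step $T$. The arm then receives at least $M_i/K$ plays. So {\sc Combine} has expected nominal reward at least $\sum_i\E[g_i(M_i);M_i\ge K]/(576K)$.

By~\eqref{once}, {\sc Once} has expected nominal reward at least $\sum_i\E[g_i(M_i);M_i<K]/K$. Run each of the two policies with probability $1/2$.
\end{proof}

\subsection{Batches and Outcome-Dependent Delays}
Let $J=\lfloor\log_2T\rfloor-3$, so that $T/16<2^J\le T/8$. The policies $\cQ$ considered from now on \emph{launch batches} $0,1,\ldots,j^*$, where $j^*\le J$ is chosen adaptively. The launches occur at steps $t_0\le t_1\le\cdots$, subject to the deadlines $t_j\le T+1-2^j$. Define the \emph{value} and the \emph{loads} by
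\[
V(\cQ)=\E g(2^{j^*}),\qquad L_t(\cQ)=\sum_j2^j\Pr[t_j=t],
\]
where a run with no launch has value $0$. Given a class of deterministic policies of this kind for each arm, we use the relaxation
\begin{equation}\label{lp}
\LP=\max\Big\{\sum_{i,\cQ}x_{i\cQ}V_i(\cQ)\ \Big|\ \sum_\cQ x_{i\cQ}\le1\ \ \forall i,\quad\sum_{i,\cQ}x_{i\cQ}L_t(\cQ)\le1\ \ \forall t,\quad x\ge0\Big\}.
\end{equation}
Its dual minimizes $\sum_t\lambda_t+\sum_iz_i$ over $\lambda,z\ge0$, subject to $z_i+\lambda\cdot L(\cQ)\ge V_i(\cQ)$ for all $i$ and $\cQ$.

\begin{lemma}\label{double}
Let a single-arm policy make $N$ plays, and play at step $t$ with probability $y_t$. Choose each $k_j$ uniformly from $[2^j,2^{j+1})$, and launch batch $j$ at the step of the $k_j$-th play. Stop after launching batch $J$, or as soon as a launch would miss its deadline. Then:
\begin{itemize}
\item[(a)] $L_t\le y_t$ for all $t$;
\item[(b)] $2^{j^*}\ge N/16$ whenever $N\ge1$;
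\item[(c)] each play made before stopping can be assigned to a batch launched no later than that play, so that batch $j$ receives at most $3\cdot2^j$ plays, all of index below $2^{j+2}$.
\end{itemize}
\end{lemma}
\begin{proof}
For (a), $2^j\Pr[t_j=t]$ is at most the probability that step $t$ has a play with index in $[2^j,2^{j+1})$. Part (b) is clear if $j^*=J$. Otherwise batch $j=j^*+1$ is not launched. This forces $N<2^{j+2}$, since otherwise more than $2^j$ plays follow play $k_j$ and the deadline is met. For (c), assign play $1$ to batch $0$, and the plays with index in $[2^{j+1},2^{j+2})$ to batch $j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{dep}]
Use the class of request policies for which launching batch $j$ means requesting $3\cdot2^j$ plays. By Lemma~\ref{double}(c), such a policy can simulate any single-arm policy until it stops, by holding each report until the simulated policy should see it. Apply this to the policies induced by an optimal policy. Lemmas~\ref{nominal} and~\ref{double} give $\LP\ge\OPT/96$.

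To separate the dual we must maximize $V(\cQ)-\lambda\cdot L(\cQ)$. Take as state the step $t$, the launch times, and the number of reports of each outcome from each batch. There are $T^{O(A\log T)}$ states. Write $\theta_x$ for the probability of outcome $x$. Suppose $c_x$ reports of outcome $x$ have arrived in total, and $m_j$ plays of batch $j$ are unreported. The likelihood of $\theta$ is then proportional to
\[
\prod_x\theta_x^{c_x}\prod_j\Big(\sum_x\theta_x\big(1-F_x(t-t_j)\big)\Big)^{m_j}.
\]
So the state is sufficient. At most $3T/4$ plays are requested, and $g(2^j)$ is a polynomial in $\theta$ of degree at most $T/8$. All transition probabilities and terminal values are therefore computable from prior moments of degree at most $T$. These moments are probabilities of paths in $\cS_i$.

Dynamic programming thus separates the dual, and the ellipsoid method~\cite{GLS} solves~\eqref{lp}. Let arm $i$ follow $\cQ$ with probability $x_{i\cQ}/3$, and do nothing otherwise. The deadlines ensure $M\ge2^{j^*}$. Theorem~\ref{scheduling} and Lemma~\ref{nominal} complete the proof.
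\end{proof}

\section{Multi-armed Bandits with Random Delays}\label{random}
We now prove Theorem~\ref{main}, so delays are again independent of outcomes. We replace the reports of an arm by a single Poisson process (Step 1) and compress the launch times (Step 2). We then solve~\eqref{lp} approximately (Step 3) and return to the real arms (Step 4).

\subsection{Step 1: Tape Policies}
The \emph{tape} of an arm is a Poisson process of rate $1$ on $(0,\infty)$, independent of $\theta$. Its first $\lfloor T/2\rfloor$ points carry outcomes $Y_1,Y_2,\ldots$ of the arm, which are i.i.d.\ given $\theta$. The \emph{checkpoints} are the powers of two that are at least $T^{-2}$. For the batches launched so far, let
\[
\Lambda(t)=128\sum_j2^jF(t-t_j).
\]
Since $\Lambda\le32T$, only $O(\log T)$ checkpoints are ever reached.

\begin{definition}
A \emph{tape policy} has a clock, initially $1$, and repeatedly takes one of three actions.
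\begin{itemize}
\item {\sc Launch}: choose a step $t$ no earlier than the clock and within the deadline of the next batch. Move the clock to $t$ and launch that batch.
\item {\sc Look}: let $c$ be the next checkpoint. This action requires $\Lambda(T)\ge c$. Move the clock to the first step $t$, no earlier than the clock, with $\Lambda(t)\ge c$. Observe the outcomes carried by the points in $(0,c]$.
\item {\sc Stop}.
\end{itemize}
\end{definition}

There are finitely many deterministic tape policies. A randomized one may also be allowed to see all points in $(0,c]$ and their positions, since it can sample this extra information from its conditional law.

\begin{lemma}\label{tape}
Let $\cP$ be a single-arm policy that makes $N$ plays and plays at step $t$ with probability $y_t$. There is a randomized tape policy $\cQ$ with $V(\cQ)\ge\E g(N)/64$ and $L_t(\cQ)\le2y_t$ for all $t$.
\end{lemma}
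\begin{proof}
\emph{Removing very early reports.} Write the delay of play $k$ as $\min\{u:F(u)\ge U_k\}$, with $U_k$ uniform on $(0,1)$. Let $\mathcal E$ be the event that $U_k>T^{-2}$ for all $k\le T$. It has probability at least $1-1/T$. Given $\mathcal E$, the delays are i.i.d.\ with distribution function
\[
\tilde F=(F-T^{-2})^+/(1-T^{-2})\le F,
\]
and $\cP$ plays at step $t$ with probability at most $2y_t$.

Let $G_1=\Pr[N\ge1]\,\E g(1)$. The parameter $\theta$, the event $\mathcal E$ and the event $N\ge1$ are independent, and $g(N)\le Tg(1)$. Hence $\E[g(N);\mathcal E^c]\le G_1$ and $\E[g(N)\mid\mathcal E]\ge G_1$. Together these give $\E[g(N)\mid\mathcal E]\ge\E g(N)/2$.

\emph{The simulation.} We simulate $\cP$ with delay law $\tilde F$, and launch batches as in Lemma~\ref{double}. At the start of each simulated step $t$, we {\sc Look} at every new checkpoint that is at most $\Lambda(t)$. Color the tape points red or blue by fair coins, and put
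\[
\phi(u)=-\ln\big(1-\min\{\tilde F(u),1/2\}\big)\le2\tilde F(u).
\]
For each unreported play, of current age $u$, read the next unread piece of tape of length $2(\phi(u)-\phi(u-1))$. If the piece contains a red point, the play is reported now, and we call the report \emph{early}. Otherwise, if $\tilde F(u)>1/2$, make a \emph{late} report with probability $(\tilde F(u)-f)/(1-f)$, where $f=\max\{\tilde F(u-1),1/2\}$. This uses a private coin.

A play is then unreported at age $u$ with probability $1-\tilde F(u)$, independently of other plays. The $m$-th report is given the outcome $Y_m$. Since delays are independent of outcomes, this produces a correctly distributed run of $\cP$ given $\mathcal E$. The run does not depend on the blue points. If we need an outcome that we have not yet observed, we {\sc Stop}.

\emph{Enough tape is visible.} By Lemma~\ref{double}(c), the length read by step $t$ is at most
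\[
12\sum_j2^j\tilde F(t-t_j)\le\Lambda(t)/2.
\]
If this length is positive, then $\Lambda(t)>128T^{-2}$, and we have seen the tape beyond $\Lambda(t)/2$. So the reading is legal, and each early report has its own visible red point.

Suppose there have been late reports by step $t$, and let $j$ be the largest index with $\tilde F(t-t_j)>1/2$. By Lemma~\ref{double}(c) there have been fewer than $4\cdot2^j$ late reports. The tape is visible on $(0,32\cdot2^j]$, where the number of blue points is Poisson with mean $16\cdot2^j$. By Chebyshev's inequality this number is below $4\cdot2^j$ with probability at most $2^{-j}/9$.

So with probability at least $1/2$, independently of $\theta$ and the run, there are enough blue points for every $j$. The visible points then always number at least as many as the reports. There are at most $2^{J+1}\le T/4$ reports, so no outcome is ever missing. Parts (a) and (b) of Lemma~\ref{double} now give the bounds on the loads and the value.
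\end{proof}

From now on~\eqref{lp} is taken over deterministic tape policies. Apply Lemma~\ref{tape} to the policies induced by an optimal policy, and use each resulting tape policy with probability $1/2$. With Lemma~\ref{nominal} this gives
\begin{equation}\label{lpopt}
\LP\ge\OPT/768 .
\end{equation}

\subsection{Step 2: Threshold Policies}
A tape policy still has to remember $t_0,\ldots,t_J$, because they determine $\Lambda$. We now describe each launch by the price paid for it. Fix prices $p_1,\ldots,p_T>0$ with $p_{\max}\le(T+1)p_{\min}$. Launching batch $j$ at step $t$ \emph{costs} $2^jp_t$, so $p\cdot L(\cQ)$ is the expected cost of $\cQ$.

\begin{definition}
A \emph{threshold policy} is a tape policy that specifies each launch by an integer $h_j$ between $\lceil\log_2p_{\min}\rceil$ and $\lceil\log_2(Tp_{\max})\rceil$, with $h_j\ge h_{j-1}-1$ for $j\ge1$. Batch $j$ is launched at the first step, no earlier than the clock, at which it costs at most $2^{h_j}$. The choice $h_j$ is allowed only if such a step exists within the deadline.
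\end{definition}

\begin{lemma}\label{threshold}
For every deterministic tape policy $\cQ^*$ there is a threshold policy $\cQ$ with $V(\cQ)=V(\cQ^*)$ and $p\cdot L(\cQ)\le4\,p\cdot L(\cQ^*)$.
\end{lemma}
\begin{proof}
The policy $\cQ$ simulates $\cQ^*$ and copies its sequence of actions. When $\cQ^*$ launches batch $j$ at cost $c_j$, it chooses $h_j=\max\{\lceil\log_2c_j\rceil,h_{j-1}-1\}$, omitting the second term for $j=0$.

We claim that the clock and the launch times of $\cQ$ are never later than those of $\cQ^*$. A {\sc Launch} preserves this, because the step chosen by $\cQ^*$ meets the threshold. A {\sc Look} preserves it, because earlier launches make $\Lambda$ pointwise larger. So every copied action is legal, and the two policies observe the same outcomes and launch the same batches.

Finally $2^{h_j}\le2c_j+2^{h_{j-1}}/2$. Summing over $j$ gives $\sum_j2^{h_j}\le4\sum_jc_j$ on every path.
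\end{proof}

\begin{lemma}\label{dp}
A threshold policy maximizing $V(\cQ)-p\cdot L(\cQ)$ can be found in polynomial time.
\end{lemma}
\begin{proof}
Call the list of actions taken so far, with their thresholds, the \emph{record}. The actions form a word of length $O(\log T)$ over two letters. The numbers $h_j+j$ form a nondecreasing sequence of length $O(\log T)$ in a set of size $O(\log T)$. So there are $2^{O(\log T)}$ records. The record determines all launch times, the clock and the last checkpoint.

Use dynamic programming over pairs consisting of a record and a posterior state $u\in\cS_i$. A {\sc Launch} pays its cost. A {\sc Look} makes a Poisson number of transitions in $\cS_i$, stopping at depth $\lfloor T/2\rfloor$; the mean is the length of the newly revealed tape. A {\sc Stop} earns $\E[g(2^{j^*})\mid u]$, which is computable since $T/2+2^J\le T$. This is a finite acyclic decision process of polynomial size. Its optimum is at least the value of any history-dependent threshold policy.
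\end{proof}

Let $v=\max_i\E g_i(1)$. We may assume $v>0$. Poisson probabilities are irrational, and we replace them throughout by rational ones with exponentially small error. This is harmless because the point counts are independent of $\theta$. An error $\xi$ in total variation changes a value by at most $\xi Tv$ and a load by at most $\xi T$.

\subsection{Step 3: Solving the LP Relaxation}
\begin{lemma}\label{solve}
A feasible solution of~\eqref{lp} with value at least $\LP/16$ can be found in polynomial time.
\end{lemma}
\begin{proof}
Launching only batch $0$ of one arm shows that $\LP\ge v$. The load constraints allow at most $T$ arms to be launched in expectation, so $\LP\le T^2v$. By trying $O(\log T)$ values and keeping the best result, we may assume that we have a number $D\in[\LP/16,\LP/8)$.

Run the ellipsoid method on the dual constraints together with $\sum_t\lambda_t+\sum_iz_i\le D$. Consider a nonnegative point $(\lambda,z)$ that satisfies this last inequality. Put $p_t=\lambda_t+D/T$, so that $p_{\max}\le(T+1)p_{\min}$, and apply Lemma~\ref{dp} to each arm.

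We claim that for some arm we find a policy with $V_i(\cQ)-p\cdot L(\cQ)>z_i$. Otherwise Lemma~\ref{threshold} shows that $(4p,z)$ is dual feasible. Its value is at most $8D<\LP$, which is impossible. Since $p\ge\lambda$, the policy found gives a dual constraint violated by $(\lambda,z)$.

The coefficients of these constraints have polynomial length. So the ellipsoid method proves infeasibility after generating polynomially many of them~\cite{GLS}. By duality, \eqref{lp} restricted to the corresponding policies has value at least $D$. We solve this smaller program.
\end{proof}

\subsection{Step 4: Combining the Policies}
\begin{lemma}\label{real}
A tape policy $\cQ$ can be implemented by a request policy with $\E g(M)\ge V(\cQ)$ that makes $129L_t(\cQ)$ expected requests at each step $t$.
\end{lemma}
\begin{proof}
When $\cQ$ launches batch $j$, request $2^j+Z_j$ plays, where $Z_j$ is a fresh Poisson variable with mean $128\cdot2^j$. Ignore the reports of the first $2^j$ plays, and do not show $Z_j$ to $\cQ$.

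By Poisson splitting, the numbers of remaining reports with each batch and each delay are independent Poisson variables. So, given the earlier such reports and the launches, the number arriving at step $t$ is Poisson with mean $\Lambda(t)-\Lambda(t-1)$. Their outcomes are fresh samples of the arm. Place them independently and uniformly in $(\Lambda(t-1),\Lambda(t)]$.

This builds a correctly distributed tape, known up to $\Lambda(t)$ at step $t$. That is all $\cQ$ can see while its clock reads $t$. Since $Z_j$ is independent of $t_j$, the expected number of requests is as claimed. The deadline for batch $j^*$ gives $M\ge2^{j^*}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Take the solution $x$ of Lemma~\ref{solve}. Independently for each arm $i$, choose $\cQ$ with probability $x_{i\cQ}/129$, and do nothing otherwise. Implement the chosen policies by Lemma~\ref{real}. The expected number of requests in each step is at most $1$, and $\sum_i\E g_i(M_i)=\Omega(\OPT)$ by~\eqref{lpopt}. Apply Theorem~\ref{scheduling} and Lemma~\ref{nominal}.
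\end{proof}

\section{Hardness of Approximation}\label{lower}
We reduce from three-dimensional matching. An instance has $m$ triples over three disjoint sets, and each element lies in at most three triples. Let $\nu$ be the largest number of disjoint triples; a greedy choice shows $\nu\ge m/7$. For some $\epsilon_0>0$, it is NP-hard to approximate $\nu$ within a factor $1+\epsilon_0$~\cite{Kann,ALMSS}.

We use constants $\kappa\le1/20$, $\beta=1/20$ and $\eta=\kappa^2\beta/2$, then a much smaller constant $\xi$, and then a large integer constant $L$. The number $m$ is assumed large in terms of all of these. Constants hidden in $O(\xi)$ are absolute.

\subsection{The Construction}
Time and numbers of plays are measured in \emph{units} of $k=m^{20}$ steps. The horizon is $H=70m$ units. Identify the elements of the three sets with distinct even integers in $(0,2m]$, $(10m,12m]$ and $(30m,32m]$ respectively. The \emph{window} of element $a$ is the time interval $[a,a+1]$.

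There is one arm for each triple $(a_1,a_2,a_3)$. Its possible finite delays, in units, are
\[
d_0=a_1,\qquad d_1=a_2-a_1-1,\qquad d_2=a_3-a_2-1,\qquad d_3=H-a_3-2 .
\]
They are increasing, and $d_2>a_2+3$ and $d_3>a_3+2$. The delay is $d_j$ with probability $p_j=m^{2j-18}$, and infinite otherwise.

The arm has independent \emph{secret} bits $s_0,\ldots,s_3$, with
\[
\Pr[s_0=0]=\Pr[s_1=0]=\kappa^2,\qquad\Pr[s_2=0]=\kappa,\qquad\Pr[s_3=1]=\xi/m .
\]
It is \emph{good} if all four bits are $1$. Put $q_j=\Pr[s_0=\cdots=s_j=1]$. Each $s_j$ is split into $L$ \emph{shares}, which are uniformly random bits subject to having parity $s_j$. The parameter $\theta$ consists of all $4L$ shares. A play has one of the following types.
\begin{itemize}
\item With probability $r_j$, it shows the index and value of a uniformly chosen share of $s_j$. Here $r_0=1/2$, and $r_j=\lceil L\ln L\rceil/(jkp_j)$ for $j=1,2,3$.
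\item With probability $\mu=m^{-10}$, it is a \emph{payoff play}. Its outcome is $1$ if the arm is good, and $0$ otherwise.
\item Otherwise its outcome is $0$.
\end{itemize}
The budget of the arm is $4\mu k$.

Let $w=(q_0+q_1+q_2+\eta)/4$, and note that $1/2<w<q_2$. One further arm has no budget and always pays $\lambda=q_3\mu/w$. We measure rewards in multiples of $\lambda k$. The $8L$ share outcomes are encoded as distinct rewards in $(0,\xi\lambda/m]$. They contribute $O(\xi)$ in total, and we ignore them. The posterior states are the count vectors of $8L+2$ outcomes, so the instance has polynomial size.

Call the types and delays of an arm's first $T=Hk$ plays \emph{typical} if the following hold.
\begin{itemize}
\item[(T1)] Consider the first play by which every share of $s_j$ has been drawn with delay $d_j$. Its index is at most $\xi k/m$ for $j=0$, and within $\xi k/2$ of $jk$ for $j=1,2,3$.
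\item[(T2)] No share of $s_j$ has delay less than $d_j$, and no payoff play has finite delay.
\item[(T3)] For every $i\le5k$, the number of payoff plays among the first $i$ plays is within $\xi\mu k$ of $\mu i$.
\end{itemize}
An arm is typical with probability at least $1-\xi$. For (T1) with $j\ge1$, the index is a coupon collector's time with mean $jk(1+O(1/\ln L))$ and standard deviation $O(k/\ln L)$. For $j=0$, each share is drawn with delay $d_0$ an expected $\xi m/(2L)$ times in the first $\xi k/m$ plays. The expected number of violations of (T2) is $O(L\ln L/m)$. Condition (T3) follows from Kolmogorov's inequality, since $\mu k=m^{10}$.

\subsection{The Analysis}
The \emph{surplus} of a triple's arm is its reward minus its number of plays, in the units above. The reward of a policy is at most $H$ plus the total surplus, with equality if the policy never idles.

\begin{lemma}\label{yes}
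$\OPT\ge H+\eta\nu-O(\xi m)$.
\end{lemma}
\begin{proof}
Fix a maximum matching. During the first $\xi$ units, give each of its arms $\xi/m$ units of plays. For $j=1,2,3$, if $s_0,\ldots,s_{j-1}$ are known to be $1$ at time $a_j+j\xi$, play the arm for the next $1+\xi$ units. These periods do not overlap. From time $H-1+4\xi$, play an arm known to be good, if there is one. Fill all other steps with the arm paying $\lambda$.

By (T1), a typical arm reveals each secret in time for the next decision. If it is good and no other arm is good, it receives at least $4-\xi$ units of plays. Another arm is good with probability at most $\xi$. So each matched arm has expected reward at least $4w-O(\xi)$. Its expected number of plays is at most $q_0+q_1+q_2+O(\xi)$, so its expected surplus is at least $\eta-O(\xi)$.
\end{proof}

\begin{lemma}\label{no}
$\OPT\le H+\eta\nu/q_2+O(\xi m)$.
\end{lemma}
\begin{proof}
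Fix a policy and the arm of a triple. For each secret, the first $L-1$ distinct shares reported are uniform bits independent of the secret, and the last share reveals it. Let $\omega$ consist of these uniform bits, the types and delays of the arm's plays, the other arms and the policy's coins. Then $\omega$ is independent of $s=(s_0,\ldots,s_3)$, and the run is a function of $(\omega,s)$. Atypical $\omega$ contribute $O(\xi)$ to the expected surplus, so fix a typical $\omega$.

Consider the run with $s=(1,1,1,1)$. Let $n(t)$ be the number of plays of the arm by time $t$, and let $N=n(H)$. Let $\sigma_j$ be the time at which $s_j$ is revealed, or $\infty$ if it never is. Put $n_j=n(\min\{\sigma_j,H\})$.

By (T2), the run for any other $s$ agrees with this run until a zero secret is revealed. So the expected surplus $S$ given $\omega$ satisfies
\begin{equation}\label{surplus}
S\le w\min\{N,4\}-\E_s\Big[\min_{j:\,s_j=0}n_j\Big]+O(\xi),
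\end{equation}
where an empty minimum equals $N$. By (T1) and (T2), we have $\sigma_j\ge d_j$ for all $j$. Moreover, for $j=1,2,3$ and with $d_4=\infty$,
\begin{equation}\label{routes}
n(\sigma_j-d_j)\ge j-\xi\qquad\text{or}\qquad\sigma_j\ge d_{j+1}.
\end{equation}

\emph{Case 1: $\sigma_3=\infty$.} With probability at least $q_2$ the minimum in~\eqref{surplus} equals $N$. Since $w<q_2$, we get $S\le O(\xi)$.

In the remaining cases $\sigma_3-d_3\le a_3+2<d_3$. So~\eqref{routes} gives $n_3\ge n(a_3+2)\ge3-\xi$.

\emph{Case 2: $\sigma_2>a_3+2$.} Then $n_2\ge3-\xi$ as well, and
\[
S\le4w-3q_1+O(\xi)=\eta+\kappa^2q_0-\kappa q_1+O(\xi)\le O(\xi).
\]

\emph{Case 3: $\sigma_2\le a_3+2$.} Now $\sigma_2<d_3$, so~\eqref{routes} gives $n(\sigma_2-d_2)\ge2-\xi$. Also $\sigma_2-d_2\le a_2+3<d_2$. Hence either alternative of~\eqref{routes} for $j=1$ gives $n_1\ge1-\xi$. Thus $n_j\ge j-\xi$ for all $j$.

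If the first zero secret is $s_j$, the minimum in~\eqref{surplus} is therefore at least $j-\xi$. Suppose the set of zero secrets is exactly $\{j,3\}$, which has probability at least $\kappa^2/2$. Then this bound improves by $\min\{1,(n_j-j)^+\}$. Since $\sum_{j=1}^3j(q_{j-1}-q_j)=q_0+q_1+q_2-O(\xi)$, we obtain
\[
S\le\eta-w(4-N)^+-\frac{\kappa^2}2\sum_{j=0}^3\min\{1,(n_j-j)^+\}+O(\xi).
\]
So $S\le\eta+O(\xi)$ always. Further, $S\le O(\xi)$ unless
\begin{equation}\label{tight}
N\ge4-\beta\qquad\text{and}\qquad n_j\le j+\beta\quad\text{for all }j.
\end{equation}

Call $\omega$ \emph{committed} if it is typical, falls in Case 3 and satisfies~\eqref{tight}. In that event $\sigma_1<d_2$, since $n_1<2-\xi\le n(d_2)$. So the first alternative of~\eqref{routes} holds for $j=1,2,3$. Each of the intervals
\[
[\sigma_0,\sigma_1-d_1],\qquad[\sigma_1,\sigma_2-d_2],\qquad[\sigma_2,\sigma_3-d_3],\qquad[\sigma_3,H]
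\]
then contains at least $1-2\beta$ units of plays of the arm. Their total length is at most $H-d_0-d_1-d_2-d_3=4$. It follows that the first three lie in $[a_1,a_1+1+6\beta]$, $[a_2-2\beta,a_2+1+4\beta]$ and $[a_3-4\beta,a_3+1+2\beta]$ respectively. The arm therefore fills at least $1-8\beta>1/2$ of each of its three windows.

If $\omega$ is committed and $s_0=s_1=s_2=1$, the actual run agrees with the run above until time $\sigma_3>a_3+2$. Two arms cannot each fill more than half of the same window. So the arms for which this happens always form a matching, and
\[
q_2\sum_{\text{arms}}\Pr[\omega\text{ is committed}]\le\nu.
\]
Each arm has expected surplus at most $\eta\Pr[\omega\text{ is committed}]+O(\xi)$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{hard}]
Choose $\kappa$ so that $1/q_2\le1+\epsilon_0/2$. Then choose $\xi$ and $\epsilon$ much smaller than $\eta\epsilon_0$. Since $H=70m$ and $\nu\ge m/7$, Lemmas~\ref{yes} and~\ref{no} turn a $(1+O(\epsilon))$-approximation of $\OPT$ into a $(1+\epsilon_0)$-approximation of $\nu$.

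For the last assertion, note that the reward of any run is at most a polynomial times $\OPT$. So the value of a given polynomial time policy can be estimated to within $\epsilon\,\OPT$ by polynomially many simulations.
\end{proof}

\end{document}
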